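# The Optimal Tradeoff Between Generation and Loss of Load with Energy Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy storage can be operated to save conventional generation or to prevent loss of load, and the two goals conflict. For a single-bus power system, Su and El Gamal found the optimal policy for each goal alone. They proposed a two-threshold policy for the compromise and proved it optimal for a horizon of two slots. We determine when this policy is optimal for the long-run average cost. For an IID prediction error, it is optimal for every weighting of the two goals if the deficit has a nonincreasing hazard rate beyond the generation capacity, whatever the rest of the distribution may be. Conversely, with no regularity assumption, optimality for all system parameters forces the deficit tail to be log-convex. In particular, the policy can fail for Gaussian errors at every storage efficiency. When the discharging rate is also constrained, it is always optimal if and only if the deficit is exponential. For Laplace errors we give the Pareto optimal thresholds in closed form. We also extend the two single-goal theorems, for arbitrary processes, to ranges of weights.

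## 1. Introduction

When renewable generation falls short of the load, the operator can burn fuel or draw on storage. Drawing on storage saves fuel now, but it leaves less protection against a later deficit that exceeds the generation capacity. In practice one wants the least generation that meets a given loss of load probability.

Su and El Gamal (2011) solved the two extremes of this problem. Their Theorems 1 and 3 show that using storage first minimizes the average generation. Their Theorems 2 and 4 show that keeping storage as full as possible minimizes the loss of load probability. For the range in between they introduced a two-threshold policy. They proved that it minimizes a weighted sum of the two costs over two slots when the error density increases on the negative half-line (their Proposition 7). They observed numerically that it is also optimal in the long run, and asked for which cost it is optimal.

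Is this policy optimal over an infinite horizon? If so, for which error distributions, and with which thresholds? This paper answers these questions as follows.

- In Section 2, we formulate the weighted problem. For an arbitrary net generation process, we give ranges of weights for which the two extreme policies stay optimal (Theorem 1). This contains Theorems 1–4 of Su and El Gamal.

- In Section 3, we assume IID errors and prove the main result. A two-threshold policy is optimal for every weight if the deficit hazard rate is nonincreasing beyond the generation capacity (Theorem 2). These policies then achieve the whole Pareto frontier (Corollary 1). For Laplace errors, the thresholds lie on an explicit curve (Proposition 1).

- In Section 4, we show that the tail condition is necessary for optimality at all parameter values (Theorem 3). Gaussian errors give a counterexample at every efficiency (Proposition 2). Hence a monotone density does not suffice over an infinite horizon.

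- In Section 5, we constrain the discharging rate and show that only exponential deficits retain the property (Theorem 4).

Two-threshold policies are known to be optimal when energy and shortage have linear prices; see van de Ven et al. (2013), Harsha and Dahleh (2015), and Bäuerle and Döttling (2026). Unserved energy and its convex functions are treated by ParandehGheibi et al. (2011) and Zachary (2021). The threshold results rest on convexity of the value function, which can fail when the cost counts loss of load events. A similar difficulty arises for lump-sum shortage penalties in inventory theory (Aneja and Noori 1987, Çetinkaya and Parlar 2002).

Log-convex tails are known to make barrier strategies optimal in the dividend problem (Loeffen and Renaud 2010). Our inequality (6) is a form of the classical argument that a decreasing hazard rate gives a decreasing renewal density (Kaluza 1928, Brown 1980). The converse uses the total time on test curve of Barlow and Campo (1975). We know of no earlier infinite horizon result for the weighted problem considered here.

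## 2. Single-bus power system with storage

We use the model of Su and El Gamal (2011). In slot $i$, the net renewable generation $\Delta_i$ is observed. The operator then chooses generation $G_i\le G_{\max}$, charging $C_i\le C_{\max}$, and discharging $D_i\le D_{\max}$, all nonnegative. The stored power evolves as
$$S_{i+1}=S_i+\eta_cC_i-D_i/\eta_d\in[0,S_{\max}].$$
Loss of load occurs if $\Delta_i<-G_{\max}-\min\{\eta_dS_i,D_{\max}\}$, and then the generator and the storage deliver all they can. Otherwise $G_i+D_i-C_i+\Delta_i\ge0$ is required, and any excess is curtailed.

It is convenient to measure storage by what it can deliver. Put
$$X_i=\eta_dS_i,\quad B=\eta_dS_{\max},\quad g=G_{\max},\quad \alpha=\eta_c\eta_d,\quad c=\alpha C_{\max},\quad d=D_{\max}.$$
We assume $g>0$, $0<\alpha<1$, and $0<c,d\le B$. A rate is *unconstrained* if it equals $B$. Write $\wedge$ and $\vee$ for minimum and maximum, and $[t]_l^u=(t\vee l)\wedge u$. Define
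$$\varphi(z)=\begin{cases}\alpha z\wedge c,&z\ge0,\\ z\vee(-d),&z<0,\end{cases}\qquad \underline y(x,\delta)=[x+\varphi(\delta)]_0^B,\qquad \overline y(x,\delta)=[x+\varphi(\delta+g)]_0^B .$$

Given $X_i=x$ and $\Delta_i=\delta$, the feasible next levels are $y\in[(x-d)^+,\overline y]$. The least generation that reaches $y$ is
$$G(x,y,\delta)=[\chi(y-x)-\delta]_0^g,\qquad \chi(t)=t\vee(t/\alpha).$$
If $\underline y<\overline y$, then $G=\chi(y-x)-\delta$ on $[\underline y,\overline y]$.

If $y$ is feasible from $x$ and $\tilde x\ge x$, then $\tilde y=y\vee\underline y(\tilde x,\delta)$ is feasible from $\tilde x$, and
$$G(\tilde x,\tilde y,\delta)\le G(x,y,\delta).\tag{1}$$
Indeed, $G$ is nonincreasing in $x$, and $\underline y$ needs the least generation among all feasible levels. By (1), we may restrict attention to policies that choose $X_{i+1}\in[\underline y,\overline y]$, on the basis of $\Delta_1,\dots,\Delta_i$.

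**Stochastic program:** *Minimizing the weighted cost.* For $\rho_1,\rho_2\ge0$, minimize
$$\mathcal J(\pi)=\limsup_{n\to\infty}\frac1n\,\mathrm E\sum_{i=1}^n\Big(\rho_1G_i+\rho_2 1_{\{\Delta_i<-g-X_i\wedge d\}}\Big).$$
We write $\mathcal J_g$ and $\mathcal J_l$ for the costs with weights $(1,0)$ and $(0,1)$.

The *two-threshold policy* with thresholds $0\le a\le b\le B$ moves the level as close to $[a,b]$ as it can:
$$X_{i+1}=\big[\,[X_i]_a^b\,\big]_{\underline y}^{\overline y}.\tag{2}$$
The charging and discharging thresholds of Su and El Gamal are $a/\eta_d$ and $b/\eta_d$. Their extreme policies are $\pi^g$, with thresholds $(0,0)$, and $\pi^l$, with thresholds $(B,B)$.

For an arbitrary process, let $K_i(z)=\mathrm P\{\Delta_i<-z\mid\Delta_1,\dots,\Delta_{i-1}\}$.

**Theorem 1.** *Each of the following hypotheses is to hold almost surely, for all $i$, on $0\le x\le B$.*

1. *If $\rho_2K_i(g+x\wedge d)+\rho_1\int_0^{x\wedge d}K_i(g+t)\,dt$ is nondecreasing in $x$, then $\pi^g$ is optimal.*
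2. *If $\alpha\rho_2K_i(g+x\wedge d)+\rho_1x$ is nonincreasing in $x$, then $\pi^l$ is optimal.*

The proof is given in Appendix A.

The first hypothesis always holds when $\rho_2=0$, and the second always holds when $\rho_1=0$. More generally, $\pi^g$ is optimal whenever the conditional hazard rate of the deficit beyond $g$ is at most $\rho_1/\rho_2$.

## 3. Residual power system

From now on the $\Delta_i$ are IID prediction errors, distributed as $\Delta$. We set $\rho_1=1$ and $\rho_2=\rho$, and call
$$K(z)=\mathrm P\{\Delta<-z\}$$
the *deficit tail*. No moment assumption is made.

### 3.1. Optimality of the two-threshold policy

**Condition (T).** On $[g,g+B]$, the function $K$ is positive and absolutely continuous, and its hazard rate $-K'/K$ is bounded and nonincreasing.

**Theorem 2.** *Suppose that (T) holds and discharging is unconstrained. Then for every efficiency $\alpha$, charging rate $c$, and weight $\rho\ge0$, a two-threshold policy is optimal among all policies.*

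Condition (T) says nothing about the distribution on $(-g,\infty)$. It covers Laplace errors, mixtures of centered Laplace laws, and any law with a Pareto tail beyond $g$. It also covers the Student $t_\nu$ law when $g>\sqrt\nu$.

To prove the theorem, let $\mathcal V$ be the set of bounded, nonincreasing, right-continuous functions on $[0,B]$. For $u\in\mathcal V$, define
$$W_u(x,\delta)=\min_{\underline y\le y\le\overline y}\{G(x,y,\delta)+u(y)\},\qquad \mathcal Tu(x)=\rho K(g+x\wedge d)+\mathrm E\,W_u(x,\Delta).$$
Write $\operatorname{osc}=\sup-\inf$. The following lemma is standard, and its proof is included in Appendix B.

**Lemma 1.** *Suppose that $K(g)>0$.*

1. *There are a unique $v\in\mathcal V$ with $v(0)=0$ and a constant $J^*$ such that $\mathcal Tv=J^*+v$. Up to additive constants, $\mathcal T^n0\to v$ uniformly.*
2. *For $u\in\mathcal V$, we have $\operatorname{osc}(v-u)\le C\operatorname{osc}(\mathcal Tu-u)$. The constant $C$ does not depend on $\alpha$, $c$, or $\rho$, and it remains valid when $g$ is decreased.*
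3. *The minimum cost is $J^*$. A two-threshold policy has a unique stationary law $\nu$, and $\nu(\{0\})>0$. The policy is optimal if and only if (2) attains the minimum in $W_v(X,\Delta)$ almost surely, where $X\sim\nu$ is independent of $\Delta$.*

Let $\Theta(\rho)$ be the set of pairs $(a,b)$ such that:

- $v(y)+y/\alpha$ is nonincreasing on $[0,a]$ and nondecreasing on $[a,B]$;
- $v(y)+y$ is nonincreasing on $[0,b]$ and nondecreasing on $[b,B]$.

Since $\alpha<1$, these conditions force $a\le b$. For such a pair, $\chi(y-x)+v(y)$ is nonincreasing in $y$ up to $[x]_a^b$ and nondecreasing afterwards. Hence (2) attains the minimum in $W_v$, and **every pair in $\Theta(\rho)$ is optimal**.

We will show that $\Theta(\rho)$ is nonempty by constructing the marginal value of storage, $m=-v'$. This function need not be monotone under (T). For example, if $\rho=0$, $c=B$, and $\Delta$ has no mass in $[-g,B/\alpha)$, then $m(x)=K(g)-K(g+x)$ for $x<g$. What we prove is that $m\vee1$ is nonincreasing.

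On $[0,B]$, put
$$H(x)=K(g+x),\quad h=-H',\quad r=h/H,\quad p=H(0),\quad (h*f)(x)=\int_0^xh(t)f(x-t)\,dt.$$
Extend any $m:[0,B]\to[0,\infty)$ by $+\infty$ on the left and by $0$ on the right. Write $\tilde m=m\vee1$, and define
$$M_\delta m(x)=\begin{cases}m(x+\varphi(\delta))\wedge\big(\alpha^{-1}\vee m(x+\varphi(\delta+g))\big),&\delta\ge0,\\[2pt] m(x+\delta)\wedge\Big(1\vee\big(m(x)\wedge(\alpha^{-1}\vee m(x+\varphi(\delta+g)))\big)\Big),&-g\le\delta<0,\end{cases}\tag{3}$$
$$\psi=\rho h+h*\tilde m,\qquad w(x)=(1-m(x-g))^+,$$
$$Lm=\psi-h*w+\mathrm E[M_\Delta m;\ \Delta\ge-g].\tag{4}$$
The operator $L$ is order preserving. In Appendix B we check that it is the differentiated form of $\mathcal T$ when $\tilde m$ is nonincreasing. The key step is the following.

**Lemma 2.** *Under (T), there is a function $m$ with $0\le m\le\Lambda:=1\vee\rho\sup r$ such that $\tilde m$ is nonincreasing and $m=Lm$ at all but at most one point of $[0,B]$.*

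*Proof.* For bounded $\gamma$, we write $f'\le\gamma$ to mean that $f(x)-\int_0^x\gamma$ is nonincreasing. Equivalently, the difference quotients of $f$ are bounded above and $f'\le\gamma$ almost everywhere. Downward jumps are allowed.

*Step 1: A class of functions.* For $\mu\ge0$, let $\mathcal C_\mu$ consist of the nonnegative functions $f$ for which $f\vee1$ is nonincreasing and $e^{\mu x}(1-f)^+$ is nondecreasing. On $[0,B]$, a bounded $f\ge0$ belongs to $\mathcal C_\mu$ if and only if
$$f'\le\mu(1-f)^+.\tag{5}$$
Our extension to $\mathbb R$ preserves membership. The class contains the constants $1$ and $1/\alpha$. It is closed under translations, maxima, minima, and pointwise limits. Therefore $m\in\mathcal C_\mu$ implies $M_\delta m\in\mathcal C_\mu$. It also implies $M_\delta m\le\tilde m$, directly from (3).

*Step 2: A renewal inequality.* If $\tilde m$ is nonincreasing, then
$$\psi'\le r\,(p\tilde m-\psi).\tag{6}$$
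This inequality is linear in $(\rho,\tilde m)$, and $\tilde m$ is almost everywhere a positive mixture of indicators $1_{[0,t)}$. So we may check the pieces separately. First, $h=rH$ with $r$ nonincreasing, so $h'\le-rh$. Next, let $f=h*1_{[0,t)}$.

- For $x<t$, we have $f=p-H(x)$ and $f'=r(p-f)$.
- For $x>t$, we have $f=H(x-t)-H(x)$ and $f'=r(x)H(x)-r(x-t)H(x-t)\le-r(x)f$.

This proves (6).

*Step 3: A clipped operator.* Fix $\xi\in[0,B]$, and let $\mu=r(\xi)$. Define $L_\xi$ by replacing $\psi$ in (4) with
$$\psi_\xi=\psi\vee p\ \text{ on }[0,\xi),\qquad\psi_\xi=\psi\wedge p\ \text{ on }[\xi,B].$$
Then $L_\xi m$ is nondecreasing in both $m$ and $\xi$. We claim that $L_\xi$ preserves the following set of properties:
$$m\in\mathcal C_\mu,\qquad m\le\Lambda,\qquad m\le1\text{ on }[\xi,B],\qquad m\le L_\xi m.\tag{7}$$

The last property is preserved by monotonicity. By Step 1,
$$L_\xi m\le\psi_\xi+(1-p)\tilde m.\tag{8}$$
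This is at most $1$ on $[\xi,B]$. It is at most $\Lambda$ everywhere, since $\psi\le\rho rH+\Lambda(p-H)\le p\Lambda$.

It remains to show that $L_\xi m\in\mathcal C_\mu$. On $[0,\xi)$ we have $\psi_\xi\ge p\tilde m$. Where $m\le1$, this holds by the clipping. Where $m>1$, it follows from $m\le L_\xi m$ and (8). We deduce that
$$\psi_\xi'\le\mu(p\tilde m-\psi_\xi).\tag{9}$$
There are three cases.

- Where $\psi_\xi=p$, we have $\tilde m=1$, and both sides vanish almost everywhere.
- Elsewhere on $[0,\xi)$, we have $r\ge\mu$ and $p\tilde m-\psi\le0$, so (6) gives (9).
- Elsewhere on $[\xi,B]$, we have $r\le\mu$ and $p\tilde m-\psi>0$, so (6) again gives (9).

Any jump at $\xi$ is downward, so (9) holds on $[0,B]$.

Next, $e^{\mu x}w(x)$ is nondecreasing on $(-\infty,B]$ and vanishes for $x<0$. Hence $e^{\mu x}(h*w)(x)$ is nondecreasing, which means that
$$(-h*w)'\le\mu\,h*w.$$
Finally, Step 1 gives
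$$(M_\delta m)'\le\mu(1-M_\delta m)^+\le\mu(\tilde m-M_\delta m).$$
Average this over $\{\Delta\ge-g\}$, an event of probability $1-p$, and add the two preceding inequalities. The result is
$$(L_\xi m)'\le\mu(\tilde m-L_\xi m)\le\mu(1-L_\xi m)^+,$$
where the last step uses $m\le L_\xi m$. By (5), the claim follows.

The function $0$ satisfies (7), because $\psi_\xi\ge h*1\ge h*w$. Hence $L_\xi^n0$ increases to a fixed point $m_\xi$ of $L_\xi$ that satisfies (7). Moreover, $m_\xi$ is nondecreasing in $\xi$.

*Step 4: Removing the clipping.* Compute $\psi$ from $m_\xi$, and let $\Xi(\xi)=\inf\{x:\psi(x)<p\}\wedge B$. The map $\Xi:[0,B]\to[0,B]$ is nondecreasing, so it has a fixed point $\xi$.

For this $\xi$, we have $\psi\ge p$ on $[0,\xi)$. On $[\xi,B]$ we have $\tilde m_\xi=1$, so (6) shows that $(p-\psi)/H$ is nondecreasing there. If $\xi<B$, this ratio is positive at points of $[\xi,B]$ arbitrarily close to $\xi$. It is therefore positive on all of $(\xi,B]$. Thus $\psi_\xi=\psi$ except possibly at $\xi$, and $m=m_\xi$ is the required function. ∎

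The remainder of the proof of Theorem 2 is in Appendix B.

### 3.2. Tradeoff between generation and loss of load

Theorem 2 also solves the problem with a reliability constraint, and no randomization is needed.

**Corollary 1.** *Assume the hypotheses of Theorem 2, and assume that the hazard rate in (T) is bounded away from zero. Then for every policy $\pi$, there is a two-threshold policy $\pi'$ with*
$$\mathcal J_g(\pi')\le\mathcal J_g(\pi)\qquad\text{and}\qquad\mathcal J_l(\pi')\le\mathcal J_l(\pi).$$

The proof is given in Appendix B.

### 3.3. Laplace prediction error

Let $\Delta$ have density $\frac\lambda2e^{-\lambda|\delta|}$, the model that Su and El Gamal fitted to wind data. Define
$$\epsilon=e^{-\lambda g},\quad\theta=\frac{\lambda(1-\alpha)}{2\alpha},\quad\theta_1=\frac{\lambda(\alpha-\epsilon)}{\alpha(1+\epsilon)},\quad\Omega(b)=\frac{(1+\epsilon)\big(2e^{\theta(B-b)}-1-\alpha\big)}{\lambda(1+\alpha)}.$$
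Let $a^*(b)$ be the least $a\in[0,b]$ with $\int_0^{b-a}e^{\theta_1t}\,dt\le\Omega(b)$.

**Proposition 1.** *For Laplace errors and unconstrained rates, every pair on the arc*
$$\{(a^*(b),b):0\le b\le B\}\ \cup\ \{(a,B):a^*(B)\le a\le B\}$$
*is optimal for some $\rho\ge0$. The policy $\pi'$ in Corollary 1 can always be taken on this arc.*

The proof is given in Appendix B.

As $g\to\infty$, the relation between the thresholds becomes linear:
$$a^*(b)\to\Big(b-\frac1\lambda\ln\frac2{1+\alpha}-\frac{1-\alpha}{2\alpha}(B-b)\Big)^+.$$
For example, take $1/\lambda=13.99$ MW, $G_{\max}=160$ MW, and $\alpha=0.6$, as in Su and El Gamal, with $\eta_c=\eta_d$. In the original units, interior thresholds satisfy $S_d-S_c\approx4.0\text{ MW}+(S_{\max}-S_d)/3$.

## 4. Limits of the two-threshold policy

We now show that the tail condition cannot be weakened in a statement that covers all parameter values. The distribution below is arbitrary and may have atoms or a singular part. We count the zero function as log-convex.

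**Theorem 3.** *Suppose that $\mathrm P\{\Delta>0\}>0$ and discharging is unconstrained. Let $g_0\ge0$.*

1. *If $K$ is log-convex on $(g_0,\infty)$, then a two-threshold policy is optimal for all $g>g_0$ and all $B,\alpha,c,\rho$.*
2. *Otherwise, there are $g>g_0$ and $\rho>0$ such that, with $B=2g$, no two-threshold policy is optimal once $\alpha\wedge c$ is sufficiently small.*

The proof is given in Appendix C.

Log-convexity is thus necessary and sufficient at every fixed efficiency, if the charging rate may vary. It is also necessary and sufficient with unconstrained charging, if the efficiency may vary. For Gaussian errors, neither slow charging nor low efficiency is needed to produce a failure.

**Proposition 2.** *Let $\Delta\sim N(0,\sigma^2)$, and let both rates be unconstrained. Fix any $\alpha\in(0,1)$ and $B\ge3.3\sigma$. Then for every sufficiently small $g>0$, there is a weight $\rho$ for which no two-threshold policy is optimal.*

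The proof is given in Appendix C.

The Gaussian density increases on $(-\infty,0]$. So the two-slot result of Su and El Gamal does not extend to the infinite horizon under its own hypothesis.

## 5. Constrained $D_{\max}$

Theorem 2 allows any charging rate. A limit on the discharging rate changes the answer.

**Theorem 4.** *Suppose that $\mathrm P\{\Delta>0\}>0$ and $\mathrm P\{\Delta<0\}>0$, and fix $\alpha$. A two-threshold policy is optimal for all $g,B,c,d,\rho$ if and only if $K(z)=K(0)e^{-\lambda z}$ on $z\ge0$ for some $\lambda>0$.*

The proof is given in Appendix D. In particular, for Laplace errors a two-threshold policy is optimal under all rate constraints.

## 6. Conclusion

We studied the long-run tradeoff between generation and loss of load in a single-bus system with storage. For IID errors that take both signs, the results are as follows.

- With unconstrained discharging, the two-threshold policy is optimal for all system parameters exactly when the deficit tail is log-convex. For a given system, it suffices that the hazard rate be nonincreasing on the range of deficits that only storage can cover.
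- With constrained discharging, it is optimal for all parameters exactly when the deficit is exponential.
- For Laplace errors and unconstrained rates, an explicit one-parameter family of thresholds achieves the Pareto frontier.

Several questions remain. Our counterexamples prove strict suboptimality but do not measure it. How much can the best two-threshold policy lose for Gaussian errors? Is there a simple criterion for optimality at one given set of parameters? Which dependent processes admit optimal thresholds between the two ranges in Theorem 1?

## Appendix A. Proofs for the single-bus power system results

**Proof of Theorem 1.** Superscripts $g$ and $l$ refer to $\pi^g$ and $\pi^l$. Since $\underline y$ and $\overline y$ are nondecreasing in $x$, every policy satisfies $X_i^g\le X_i\le X_i^l$.

*Part 1.* Let $Z_i=(-\Delta_i-g)^+\wedge X_i\wedge d$. Its conditional mean given the past is $\int_0^{X_i\wedge d}K_i(g+t)\,dt$. The expected cost of slot $i$ is therefore the expectation of $\rho_1(G_i-Z_i)$ plus the function in the hypothesis evaluated at $X_i$. The second term is smallest under $\pi^g$.

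For the first term, note that
$$G_i-Z_i+(-\Delta_i-g)^+=\Gamma_i:=(\chi(X_{i+1}-X_i)-\Delta_i)^+.$$
Put $e_i=X_i-X_i^g$. We claim that $\Gamma_i-\Gamma_i^g\ge e_{i+1}-e_i$. Raising $X_{i+1}$ above $\underline y$ raises $\Gamma_i$ at rate at least one, so we may assume $X_{i+1}=\underline y$. If $\Delta_i<0$, the claim then holds with equality. If $\Delta_i\ge0$, its left side is zero and $e_{i+1}\le e_i$. Summing gives $\sum_{i\le n}(\Gamma_i-\Gamma_i^g)\ge e_{n+1}\ge0$.

*Part 2.* The function $G$ is nonincreasing in $x$ and $1/\alpha$-Lipschitz in $y$. Using the hypothesis, we obtain
$$\rho_1(G_i^l-G_i)\le\frac{\rho_1}\alpha(X_{i+1}^l-X_{i+1})\le\rho_2\big[K_{i+1}(g+X_{i+1}\wedge d)-K_{i+1}(g+X_{i+1}^l\wedge d)\big].$$
The right side is the conditional saving of $\pi^l$ in loss of load cost in slot $i+1$. So over any horizon, the expected cost of $\pi^l$ exceeds that of any other policy by at most $\rho_1B/\alpha$. ∎

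## Appendix B. Proofs for the residual power system results

**Proof of Lemma 1.** Functions in $\mathcal V$ are lower semicontinuous. So the minima are attained by measurable selections, and $\mathcal Tu$ is lower semicontinuous. By (1), $\mathcal Tu$ is nonincreasing. Hence $\mathcal T$ maps $\mathcal V$ to itself.

Choose $\varepsilon\in(0,d]$ with $K(g+\varepsilon)>0$. Put $N=\lceil B/\varepsilon\rceil$ and $\beta=K(g+\varepsilon)^N$. Under any policy and from any level, the storage is empty after $N$ slots with probability at least $\beta$.

The function $\mathcal T^Nu$ is the optimal $N$-slot cost with terminal cost $u$. Using the optimal policy for $u$ in the problem for $u'$, and conversely, gives
$$\operatorname{osc}(\mathcal T^Nu-\mathcal T^Nu')\le(1-\beta)\operatorname{osc}(u-u').$$
Also, $\mathcal T$ does not increase the oscillation of a difference. Part 1 follows from the contraction principle on $\mathcal V$ modulo constants. Part 2 follows, with $C=N/\beta$, from
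$$\operatorname{osc}(v-u)\le(1-\beta)\operatorname{osc}(v-u)+N\operatorname{osc}(\mathcal Tu-u).$$

For any policy, the expected cost of slot $i$ equals $J^*+\mathrm E[v(X_i)-v(X_{i+1})]$ plus the expected excess of its choice over the minimum in $W_v$. Under a stationary policy, the chain satisfies Doeblin's condition with an atom at $0$. Summing over $i$ proves part 3.

The proof also applies when $g=0$ or $c=0$. ∎

**Proof of Theorem 2.** Take $m$ from Lemma 2, and put $v(x)=-\int_0^xm$. Let
$$a=\sup\{x\in[0,B]:m(x)>1/\alpha\},\qquad b=\sup\{x\in[0,B]:m(x)>1\},$$
with $\sup\emptyset=0$. Then $m$ is nonincreasing on $[0,b)$, and
$$m\ge1/\alpha\text{ on }[0,a),\qquad1\le m\le1/\alpha\text{ on }(a,b),\qquad m\le1\text{ on }(b,B].$$
Thus $v$ has the monotonicity properties that define $\Theta(\rho)$, and (2) attains the minimum in $W_v$. It remains to show that $\mathcal Tv-v$ is constant.

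Fix $\delta$. For $\delta\ge0$ let $l=x+\varphi(\delta)$, and for $\delta<0$ let $l=x+\delta$. Define $u$ in the same way from $\delta+g$. The function $W_v(\cdot,\delta)$ is Lipschitz. Its slope, for almost every $x$, is read off from (2):

| Choice made by (2) | $-\partial W_v/\partial x$ |
|---|---|
| lower end $l\wedge B$, with $l>0$ | $m(l)$ |
| discharge to $b$, with $l<b<x\wedge u$ | $1$ |
| stay at $x\in(a,b)$, with $l<x<u$ | $m(x)$ |
| charge to $a$, with $x\vee l<a<u$ | $1/\alpha$ |
| upper end $u\in(0,B)$ | $m(u)$ |
| loss of load, $u<0$ | $0$ |

For $\delta\ge-g$, the inequalities on $m$ above show that each entry equals $M_\delta m(x)$. For $\delta<-g$ and $u>0$, each entry equals
$$m(u-g)\wedge(1\vee m(u))=\tilde m(u)-w(u).$$
The overshoot $-\Delta-g$ has density $h$ on $(0,B]$. By Fubini's theorem, $\mathcal Tv$ is absolutely continuous, and almost everywhere
$$-(\mathcal Tv)'=\rho h+h*(\tilde m-w)+\mathrm E[M_\Delta m;\Delta\ge-g]=Lm=m.$$
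Hence $v$ is the function in Lemma 1, and $(a,b)\in\Theta(\rho)$. ∎

**Proof of Corollary 1.** At $\rho=0$, Lemma 2 gives $m\le1$, so $(0,0)\in\Theta(0)$. At $\bar\rho=1/(\alpha\inf h)$, we have $m\ge\bar\rho h\ge1/\alpha$ almost everywhere, so $(B,B)\in\Theta(\bar\rho)$.

By part 2 of Lemma 1, the continuous function $v$ depends continuously on $\rho$ in the uniform norm. Hence
$$\Sigma=\{(\rho,a,b):0\le\rho\le\bar\rho,\ (a,b)\in\Theta(\rho)\}$$
is compact. Its fibers over $[0,\bar\rho]$ are nonempty rectangles, so $\Sigma$ is connected.

The map (2) is 1-Lipschitz in $(X_i,a,b)$ for the maximum norm, and $H$ is Lipschitz. So the loss of load probability $\mathcal J_l(a,b)$ of the policy $(a,b)$ is continuous in the thresholds.

By Theorem 1, $\mathcal J_l(\pi)\ge\mathcal J_l(B,B)$ and $\mathcal J_g(\pi)\ge\mathcal J_g(0,0)$. If $\mathcal J_l(\pi)\ge\mathcal J_l(0,0)$, take $\pi'=\pi^g$. Otherwise, by connectedness, some $(\rho,a,b)\in\Sigma$ has $\mathcal J_l(a,b)=\mathcal J_l(\pi)$. Then
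$$\mathcal J_g(a,b)+\rho\mathcal J_l(a,b)=J^*\le\mathcal J_g(\pi)+\rho\mathcal J_l(\pi),$$
and so $\mathcal J_g(a,b)\le\mathcal J_g(\pi)$. ∎

**Proof of Proposition 1.** The arc is simple and joins $(0,0)$ to $(B,B)$. The projection of $\Sigma$ is connected and contains both endpoints. It therefore suffices to show that every $(a,b)\in\Theta(\rho)$ lies on the arc. We may assume $b>0$ and $a<B$.

Let $m=-v'$, and define
$$A(x)=\int_0^\infty m(x+\alpha t)\lambda e^{-\lambda t}dt,\qquad\Psi(x)=\rho\lambda e^{-\lambda x}+\int_0^xm(x-t)\lambda e^{-\lambda t}dt.$$
Then $A'=(\lambda/\alpha)(A-m)$, $A(B)=0$, and $\Psi'=\lambda(m-\Psi)$. Put $Z=A+\epsilon\Psi$. Averaging the table over $\Delta$ gives the following relations, where we use the continuous version of $m$ on each interval.

- On $(a,b)$, we have $(1+\epsilon)m=Z$.
- On $(b,B)$, we have $2m=A+N$, where $N'=\lambda(m-N)$ and $N(b)=1-\epsilon+\epsilon\Psi(b)$.
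- If $a>0$, then $2m(a-)=Z(a)+(1-\epsilon)/\alpha$.

If $a>0$, then $m(a-)\ge1/\alpha$ gives $Z(a)\ge(1+\epsilon)/\alpha$. If $b<B$, then $m(b+)\le1$ gives $Z(b)\le1+\epsilon$. It follows that $a<b$. Since $1\le m\le1/\alpha$ on $(a,b)$, we also obtain
$$m(a+)=1/\alpha\ \text{ if }a>0,\qquad m(b-)=m(b+)=1\ \text{ if }b<B.$$

Put $s=m-A$. On $(b,B)$, the equations give $s'=\theta s$ and $A'=-\lambda s/\alpha$. Therefore
$$m(b-)=s(b-)\,\frac{2e^{\theta(B-b)}-1-\alpha}{1-\alpha}.$$
This also holds for $b=B$, because $A(B)=0$. On $(a,b)$, the equations give $s'=-\theta_1s$ and $m'=-\frac{\lambda(1+\alpha)}{\alpha(1+\epsilon)}s$. Integrating, we find
$$m(a+)=m(b-)\Big(1+\frac{1-\alpha}{\alpha\,\Omega(b)}\int_0^{b-a}e^{\theta_1t}dt\Big).$$
Since $m(a+)\le1/\alpha$ and $m(b-)\ge1$, the integral is at most $\Omega(b)$. Equality holds if $a>0$ and $b<B$. Thus $(a,b)$ lies on the arc. ∎

## Appendix C. Proofs for the limits of the two-threshold policy

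**Proof of Theorem 3.** A log-convex $K$ on $(g_0,\infty)$ is either identically zero or everywhere positive. Part 1 follows from Theorem 1 in the first case and from Theorem 2 in the second. For part 2, suppose that $K$ is not log-convex.

*Step 1: Choice of parameters.* Let $I(z)=\int_0^zK$ and $\Phi=\rho K+I$. We claim that for some $\rho>0$ there are $g_0<z_1<z_2<z_3<2z_1$ with
$$\Phi(z_2)>\Phi(z_1)\vee\Phi(z_3).\tag{10}$$

Suppose not, and let $z^*=\sup\{z:K(z)>0\}>g_0$. For every such triple with $z_3\le z^*$, the point $(I(z_2),K(z_2))$ lies on or below the chord joining the points for $z_1$ and $z_3$. This is trivial if $K(z_1)=K(z_3)$. Otherwise, choose $\rho$ so that $\Phi(z_1)=\Phi(z_3)$.

Thus on $(g_0,z^*)$ we have $K=\Gamma\circ I$, with $\Gamma$ locally convex and hence convex. So $K$ is locally Lipschitz there, and $-K'/K=-\Gamma'(I)$ is nonincreasing. If $z^*=\infty$, then $K$ is log-convex, a contradiction. If $z^*<\infty$, the hazard rate is bounded near $z^*$, so $K(z^*-)>0=K(z^*)$. The chord property then fails for $z_3=z^*$ and $z_2$ near $z^*$. This proves the claim.

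Choose a level strictly between the two sides of (10). Let $g$ be the last point of $[z_1,z_2]$ at which $\Phi$ is at most this level. Since $\Phi$ is right-continuous and jumps only downward, this point exists and $\Phi(g)$ equals the level. Put
$$\omega(x)=\Phi(g)-\Phi(g+x),\qquad x_2=z_2-g,\qquad x_3=z_3-g<g.$$
Then $\omega<0$ on $(0,x_2]$ and $\omega(x_3)>0$. By right-continuity, there are $\eta>0$ and nondegenerate compact intervals $I_1\subset(0,x_2)$ and $I_2\subset(x_2,g)$ with
$$\omega\le-\eta\text{ on }I_1,\qquad\omega\ge\eta\text{ on }I_2.$$
Let $Y=-\Delta-g$, $p=\mathrm P\{Y>0\}$, and $B=2g$. By (10), $K(z_2)>K(z_3)$, so $\mathrm P\{x_2<Y\le x_3\}>0$.

*Step 2: The value function.* Consider any sequence of parameters with $\alpha\wedge c\to0$. Put
$$Q(x)=-v(x)-x,\qquad Q^*(x)=\sup_{0\le y\le x\wedge B}Q(y)\ge0.$$
These functions are uniformly bounded, by part 2 of Lemma 1 with $u=0$. On $\{Y\le0\}$, let $\tau=\varphi(\Delta+g)$. Then $0\le\tau\le B$ and $\tau\to0$ pointwise.

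Let $x\le g$, and write $W=W_v$. If $Y>0$, then $W(0,\Delta)=g$. If $Y>x$, then $W(x,\Delta)=g$ as well. If $0<Y\le x$, the available levels are $[0,x-Y]$, and
$$W(x,\Delta)=g-(x-Y)-Q^*(x-Y).$$
Subtracting the optimality equations at $0$ and $x$ therefore gives
$$Q(x)=\omega(x)+\mathrm E[Q^*(x-Y);0<Y\le x]+\mathrm E[W(0,\Delta)-W(x,\Delta)-x;\ Y\le0].\tag{11}$$
On $\{Y\le0\}$, we have
$$Q(x)-\tau-Q^*(\tau)\ \le\ W(0,\Delta)-W(x,\Delta)-x\ \le\ \tau+Q^*(x+\tau).\tag{12}$$
The lower bound follows from $W(0,\Delta)\ge\Delta^-+v(\tau)$ and $W(x,\Delta)\le\Delta^-+v(x)$. For the upper bound, use $W(0,\Delta)\le\Delta^-$. Also, any choice $y$ from $x$ satisfies $y\le x+\tau$ and $G\ge\Delta^--(x-y)^+$.

Let $\bar Q(x)=\limsup Q^*(x)$ along the sequence. For $x<x'<x_2$, equations (11) and (12) and the inequality $\omega\le0$ give
$$\bar Q(x)\le\mathrm P\{Y\le x_2\}\,\bar Q(x').$$
The factor is less than one. Iterating along an increasing sequence of points below $x_2$ shows that $\bar Q=0$ on $[0,x_2)$.

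Using (11) and (12) again, we get $Q\le-\eta+o(1)$ uniformly on $I_1$, and $pQ\ge\eta-o(1)$ uniformly on $I_2$. So for small $\alpha\wedge c$,
$$Q<0\text{ on }I_1,\qquad\inf_{I_2}Q>Q^*(\max I_1).\tag{13}$$

*Step 3: Failure of the thresholds.* Suppose that the policy $(a,b)$ is optimal, with stationary law $\nu$. Choose $0<\delta_0<\delta_1$ with $\mathrm P\{\delta_0\le\Delta\le\delta_1\}>0$. A run of such slots carries the level from $0$ to $B$ in steps of size at most $\varphi(\delta_1+g)$. Since $\nu(\{0\})>0$, the law $\nu$ gives positive mass to every closed subinterval of $[0,B]$ of that length.

This length tends to zero, and $Y$ has a support point in $[x_2,x_3]$. Recall that $B=2g$. Hence, for small $\alpha\wedge c$, the event $\{Y>0,\ X-Y\in I_j\}$ has positive stationary probability for each $j=1,2$.

On this event, put $u=X-Y$. The available levels are $[0,u]$, the quantity to be minimized is a constant minus $Q(y)$, and the policy chooses $y=b\wedge u$. By Lemma 1, $Q(b\wedge u)=Q^*(u)$ for some $u\in I_2$ and for some $u\in I_1$. By (13), the first of these forces $b>\max I_1$. The second then gives $Q(u)=Q^*(u)\ge0$ at a point of $I_1$, contradicting (13). ∎

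The next lemma is used for both Proposition 2 and Theorem 4.

**Lemma 3.** *Suppose that $\mathrm P\{\Delta>0\}>0$ and that $K$ is continuous and strictly decreasing on $[0,\infty)$. Fix $\alpha,B,d$, and let $g_n\downarrow0$ and $c_n\to c\ge0$. Suppose that for every $n$ and $\rho$, a two-threshold policy is optimal. Then there is a continuous nondecreasing $R$ on $[0,B]$, concave on $[B-d,B]$, with $R(0)=0$ and*
$$R(x)=K(0)-K(x\wedge d)+\mathrm E\big[R([x+\varphi(\Delta)]_0^B)-R([\varphi(\Delta)]_0^B)\big].\tag{14}$$

*Proof.* Let $R=-v$ for the parameters $g=0$, $\rho=1$, and $c$. There is no control in this case, and the optimality equation gives (14).

Fix $\rho>0$, and let $\mathcal T_n$ and $v_n$ correspond to $(g_n,c_n,\rho)$. The operators preserve continuity, so $R$ and $v_n$ are continuous. By uniform continuity, $\mathcal T_n(-\rho R)+\rho R$ tends uniformly to a constant. Part 2 of Lemma 1 then gives $v_n\to-\rho R$ uniformly.

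The stationary law of an optimal two-threshold policy has an atom at $B$, reached by a run of surpluses. From $B$, a deficit $t\in[g_n,d]$ leaves the window $[B-t,B-t+g_n]$, and the policy chooses the point nearest to $b$. By Lemma 1, this point minimizes $v_n(y)+y$ over the window for a dense set of $t$. By continuity, it does so for all $t$.

Hence, within $[B-d+g_n,B-g_n]$, the function $v_n(y)+y$ is nonincreasing to the left of $b$ and nondecreasing to the right. In the limit, $y-\rho R(y)$ is quasi-convex on $[B-d,B]$ for every $\rho>0$. Taking $1/\rho$ to be the slope of a chord shows that $R$ lies above that chord. Chords of slope zero are covered by monotonicity. ∎

**Proof of Proposition 2.** Take $\sigma=1$, and suppose the conclusion fails. Lemma 3, with $c_n=d=B$, gives a concave $R$ on $[0,B]$. Extend it by $0$ on the left and by $R(B)$ on the right. With $\zeta=\alpha\Delta^+-\Delta^-$, equation (14) reads
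$$R(x)=\tfrac12-K(x)+\mathrm E[R(x+\zeta)-R(\zeta)],\qquad0\le x\le B.\tag{15}$$
The increment inside the expectation is at most $R(x)$, and it vanishes if $\Delta<-x$. So $R(x)\le(\frac12-K(x))/K(x)$. Letting $x\downarrow0$ and using concavity, we get $R(t)\le st^+$ with $s=\sqrt{2/\pi}$.

The integral $\int_0^B[R(x)-R(x+t)]\,dx$ is at most $|t|R(B)$ for $t<0$. For $t\ge0$, it is at most $st^2/2-tR(B)$. Let $m_1=\mathrm E\Delta^\pm=1/\sqrt{2\pi}$. Integrating (15) over $[0,B]$, and using $R(B)\le sB$, gives
$$\frac B2-m_1\le(1-\alpha)m_1R(B)+\frac{s\alpha^2}4+\alpha sm_1B\le\frac B\pi+\frac s4.$$
Thus $B\le(m_1+s/4)/(1/2-1/\pi)<3.3$, a contradiction. ∎

## Appendix D. Proof for constrained $D_{\max}$

**Proof of Theorem 4.** *Sufficiency.* Let $\kappa=\rho\lambda$. If $\kappa\le1$, then $\pi^g$ is optimal by Theorem 1. Suppose that $\kappa>1$. For an exponential tail,
$$\rho K(g+x\wedge d)=\kappa\,\mathrm E(-\Delta-g-x\wedge d)^+.$$
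So the penalty is equivalent to a price $\kappa$ on unserved energy, and the familiar convexity argument applies (compare van de Ven et al. 2013).

Let $P(z)=z^++(\kappa-1)(z-g)^+$. If $u$ is convex, nonincreasing, and $\kappa$-Lipschitz, then
$$\mathcal Tu(x)=\mathrm E\min_{y\in[0,B]\cap[x-d,\,x+c]}\{P(\chi(y-x)-\Delta)+u(y)\}.$$
Indeed, levels above $\overline y$ cost at least $\kappa$ per unit and so bring no gain. At the other levels, $P$ equals generation plus $\kappa$ times unserved energy.

The minimand is jointly convex in $(x,y)$, so $\mathcal Tu$ is convex. Replacing $(x,y)$ by $(x-e,(y-e)^+)$, for $0\le e\le x$, preserves the constraints and adds at most $\kappa e$. So $\mathcal Tu$ is also $\kappa$-Lipschitz. By Lemma 1, $v$ is convex and Lipschitz, and hence $\Theta(\rho)$ is nonempty.

*Necessity.* By Theorem 3 with $g_0=0$, the tail $K$ is log-convex on $(0,\infty)$. It is therefore positive, continuous, and strictly decreasing. Its density $k=-K'$ and its hazard rate $r=k/K$ are nonincreasing.

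Fix $d>0$, and apply Lemma 3 with $B=3d/2$ and $c_n\to0$. Extend $R$ by zero on the left. Equation (14) becomes
$$K(0)R(x)=K(0)-K(x\wedge d)+\int_0^dR(x-t)k(t)\,dt+K(d)R(x-d),\tag{16}$$
and $R$ is concave on $[d/2,3d/2]$.

The integral in (16) is differentiable at $x=d$. For the part with $t\le d/4$, this follows by dominated convergence, since $R$ is Lipschitz near $[3d/4,d]$. For the part with $t>d/4$, the kernel $k$ is bounded and monotone and $R$ is continuous and monotone, so this part is continuously differentiable.

Comparing one-sided derivatives in (16) at $d$ shows that $R'(0+)$ exists and that
$$K(d)R'(0+)-k(d-)=K(0)\big(R'(d+)-R'(d-)\big)\le0.$$
Equation (16) also gives $K(0)R(x)\ge K(0)-K(x)$ for small $x$, so $R'(0+)\ge r(0+)$. Hence $r(0+)\le r(d-)$. Since $r$ is nonincreasing and $d$ is arbitrary, $r$ is constant. ∎

## References

Aneja, Y., A. H. Noori. 1987. The optimality of $(s,S)$ policies for a stochastic inventory problem with proportional and lump-sum penalty cost. *Management Science* 33(6) 750–755.

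Barlow, R. E., R. Campo. 1975. Total time on test processes and applications to failure data analysis. In *Reliability and Fault Tree Analysis*. SIAM, 451–481.

Bäuerle, N., F. Döttling. 2026. Optimality of threshold policies for heat storage optimization and a policy gradient algorithm. arXiv:2610.37853.

Brown, M. 1980. Bounds, inequalities, and monotonicity properties for some specialized renewal processes. *Annals of Probability* 8(2) 227–240.

Çetinkaya, S., M. Parlar. 2002. Note: Optimality conditions for an $(s,S)$ policy with proportional and lump-sum penalty costs. *Management Science* 48(12) 1635–1639.

Harsha, P., M. Dahleh. 2015. Optimal management and sizing of energy storage under dynamic pricing for the efficient integration of renewable energy. *IEEE Transactions on Power Systems* 30(3) 1164–1175.

Kaluza, T. 1928. Über die Koeffizienten reziproker Potenzreihen. *Mathematische Zeitschrift* 28 161–170.

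Loeffen, R. L., J.-F. Renaud. 2010. De Finetti's optimal dividends problem with an affine penalty function at ruin. *Insurance: Mathematics and Economics* 46(1) 98–108.

ParandehGheibi, A., M. Roozbehani, A. Ozdaglar, M. A. Dahleh. 2011. The reliability value of storage in a volatile environment. arXiv:1109.6505.

Su, H.-I, A. El Gamal. 2011. Limits on the benefits of energy storage for renewable integration. arXiv:1109.3841.

van de Ven, P. M., N. Hegde, L. Massoulié, T. Salonidis. 2013. Optimal control of end-user energy storage. *IEEE Transactions on Smart Grid* 4(2) 789–797.

Zachary, S. 2021. Scheduling and dimensioning of heterogeneous energy stores, with applications to future GB storage needs. arXiv:2112.00102.
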